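# Algebraic-geometry codes approach the generalized Singleton bound over fields of optimal size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brakensiek, Dhar, Gopi and Zhang proved that suitable randomly punctured algebraic-geometry (AG) codes of rate $R$ are list-decodable to radius $\frac{L}{L+1}(1-R-\varepsilon)$, with list size $L$, over fields of size $2^{O(L/\varepsilon)}$. We reduce the field size to $2^{O(1/\varepsilon)}$, using random divisors on curves of large genus. This is independent of $L$ and optimal up to the constant in the exponent. We prove the same bound for random linear codes, improving the bound $L^{O(1/\varepsilon)}$ of Goyal and Guruswami.

By a separate argument, randomly punctured one-point codes of small genus achieve capacity with constant list size over fields of size $2^{O(\varepsilon^{-1}\log(1/\varepsilon))}$. Random Reed–Solomon codes do so over prime fields of size $2^{O(\varepsilon^{-1}\log(1/\varepsilon))}n$. In both cases the previous exponent was $O(\varepsilon^{-2})$.

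## 1. Introduction

A code $C\subseteq\mathbb F_q^n$ is *$(\rho,L)$-list-decodable* if every Hamming ball of radius $\rho n$ contains at most $L$ codewords. It is *$(\rho,L)$-average-radius list-decodable* if it has the stronger property that
$$\sum_{j=0}^L d(c_j,y)>(L+1)\rho n$$
for every $y$ and all distinct $c_0,\dots,c_L\in C$. The generalized Singleton bound [ST] limits the radius of a code of rate $R$ to $\frac{L}{L+1}(1-R)+o(1)$.

We study the two properties in the main theorem of [BDGZ]. Call sets $A_1,\dots,A_m\subseteq[n]$ *saturated* for a matrix $G$ with $n$ columns if the system
$$x_1+\dots+x_m=0,\qquad (x_jG)|_{A_j}=0\quad(1\le j\le m)\tag{1}$$
has only the zero solution.

**Definition.** A linear code of dimension $k=Rn$ with generator matrix $G$ is *$(\varepsilon,L)$-good* if:

* **(a)** it is $\big(\frac{m}{m+1}(1-R-\varepsilon),m\big)$-average-radius list-decodable for every $1\le m\le L$;
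* **(b)** any $L+1$ sets that are saturated for a generic $(k+\lceil\varepsilon n\rceil)\times n$ matrix are saturated for $G$.

These correspond to the lower and upper relaxations of higher order MDS codes in [BDGZ, §3]. As shown there, (b) says that the tensor product with a parity-check code of length $L+1$ is a relaxed maximally recoverable code.

Curves are smooth, projective and geometrically irreducible. The AG code $C(X,D,S)$ evaluates the Riemann–Roch space $\mathcal L(D)$ on a set $S$ of rational points outside $\operatorname{supp}D$. We write $\ell(D)=\dim\mathcal L(D)$. A *random puncturing* keeps $n$ uniformly random distinct points of $S$. Logarithms are to base 2.

### Previous results

* **AG codes.** Randomly punctured Garcia–Stichtenoth codes are $(\varepsilon,L)$-good over fields of size $2^{O(L/\varepsilon)}$ [BDGZ]. They therefore reach radius $1-R-\varepsilon$ over fields of size $2^{O(1/\varepsilon^2)}$. Yuan and Zhu [YZ2] extend this to general local properties, without improving the field size.
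* **Linear codes.** Random linear codes satisfy (a) for $q=2^{O(L/\varepsilon)}$ [AGGLZ]. Goyal and Guruswami [GG] improved this to $q=2^{O(\log L/\varepsilon)}$. They reach alphabet size $2^{O(1/\varepsilon)}$ for additive codes, which need not be linear over their alphabet. The sharp list-size results of [Si, YZ1] fix $q$, and their constants depend on it.
* **Reed–Solomon codes.** Random Reed–Solomon codes reach radius $1-R-\varepsilon$ with list size $O(1/\varepsilon)$ for $q=2^{O(1/\varepsilon^2)}n$ [AGGLZ]. Over prime fields, arbitrary evaluation sets reach this radius with list size polynomial in $n$ [BCPZZ, Je].
* **Lower bound.** For $L\ge2$, property (a) forces $q\ge2^{\Omega_R(1/\varepsilon)}$ for long codes, even nonlinear ones [AGL].

### New results

In Theorems 1 and 2, let $0<\varepsilon<1$, $L\ge1$ and $1\le k\le(1-\varepsilon)n$. Let $q$ be any prime power with
$$q\ge 2^{4/\varepsilon}.$$

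**Theorem 1 (AG codes).** *Let $X/\mathbb F_q$ be any curve of genus $g\le2^k$, and let $S$ be a set of at least $q^{2L+1}n$ rational points. The following holds for all but a $2^{-k}$ fraction of the divisor classes of degree $g-1+k$, with $D$ any representative supported outside $S$. The code $C(X,D,S)$ has dimension $k$, and its random puncturing to length $n$ is an $(\varepsilon,L)$-good code of dimension $k$ with probability at least $1-q^{2L^2}(4/5)^n$.*

For $q=r^2$, level $t$ of the Garcia–Stichtenoth tower [GS] has genus at most $r^t$. It has at least $(r-1)r^t$ rational points besides its point at infinity. So, at any fixed rate and for every large $n$, Theorem 1 applies to some level with $|S|\le q^{2L+2}n$. Taking $q$ to be the least admissible power of 4, the field size falls from $2^{O(L/\varepsilon)}$ to the optimal $2^{O(1/\varepsilon)}$. The unpunctured code has length $2^{O(L/\varepsilon)}n$, as in [BDGZ].

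**Theorem 2 (random linear codes).** *A uniformly random $k\times n$ matrix over $\mathbb F_q$ generates an $(\varepsilon,L)$-good code of dimension $k$ with probability at least $1-q^{2L^2}(3/4)^n$.*

With $L=\lceil1/\varepsilon\rceil$, either theorem gives linear codes with radius $1-R-2\varepsilon$, list size $O(1/\varepsilon)$ and field size $2^{O(1/\varepsilon)}$. This answers the first open problem of [BDGZ].

The curves in Theorem 1 have genus much larger than $n$, and the divisor is random. The next theorem treats small genus and arbitrary divisors.

**Theorem 3 (small genus).** *Let $0<\varepsilon\le1/2$, and put*
$$N=\lceil7/\varepsilon\rceil,\qquad M=N^{7N},\qquad L_0=N^22^{N^6}.$$
*Let $n$ be sufficiently large in terms of $\varepsilon$. Let $X/\mathbb F_q$ be a curve of genus $g\le\varepsilon n$ in characteristic $p\ge M$. Let $D$ be any divisor, and let $S$ be a set of at least $Mn$ rational points outside $\operatorname{supp}D$. With probability at least $1-2^{-n}$ over $n$ random distinct points of $S$, every $y\in\mathbb F_q^n$ agrees with at most $L_0$ functions of $\mathcal L(D)$ on $\deg D+10\varepsilon n$ or more of those points.*

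Theorem 3 has two consequences, both with list size independent of $n$.

* Random Reed–Solomon codes over any prime field of size at least $Mn$ are $(1-R-10\varepsilon,L_0)$-list-decodable with high probability.
* Let $q=p^2$, where $p$ is the least prime exceeding $2M/\varepsilon+1$. Take a one-point code on level $t$ of the Garcia–Stichtenoth tower, with $\deg D<n=\lceil p^t/\varepsilon\rceil$. Since $\ell(D)>\deg D-\varepsilon n$, its random puncturing is $(1-R-11\varepsilon,L_0)$-list-decodable with high probability. Here $q=2^{O(\varepsilon^{-1}\log(1/\varepsilon))}$.

Theorem 3 improves the field sizes of [AGGLZ] and [BDGZ] at the price of a larger constant list size. We do not obtain small genus, list size $O(1/\varepsilon)$ and field size $2^{O(1/\varepsilon)}$ simultaneously.

### Ideas and credit

Section 2 combines constraint counting, as in [GG], with the partition of a list along an affine flag, as in Chen and Zhang [CZ]. The new step is to order the list so that all the recursive parts are intervals. An agreement between positions $a<b$ is then charged $b-a$ bits. These charges telescope, which removes the factor $\log L$.

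Section 3 averages over divisor classes, following Vlăduţ [Vl] and Xing [Xi]. That puncturings of codes with near-optimal distance imitate random linear codes is due to Guruswami and Mosheiff [GM].

Section 4 shows that a family of bad evaluation sets of small codimension has a simple agreement pattern. It uses an energy increment in the style of [FK], and it collides evaluation points as in proofs of the GM-MDS theorem [Lo, YH]. It also uses the determinant method [BP, HB] and the zero-pattern argument of [RBG].

## 2. A sampling theorem

Keep the parameters of Theorems 1 and 2. In particular $q>16$.

**Proposition 4.** *Let $v_1,\dots,v_n$ be independent copies of a random linear form $v$ on $\mathbb F_q^k$ such that*
$$\Pr[v(x)=0]\le \frac1q+\frac1{2q^{L}}\qquad\text{for all }x\ne0.\tag{2}$$
*With probability at least $1-q^{2L^2}(3/4)^n$, the map $x\mapsto(v_1(x),\dots,v_n(x))$ is injective and its image is $(\varepsilon,L)$-good.*

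Theorem 2 is the case of uniform $v$.

We first note that, for every subspace $W$ of dimension $j\le L$,
$$\Pr[v|_W=0]\le2q^{-j}.\tag{3}$$
Indeed, if $v|_W\neq0$, then $v$ is nonzero on exactly $q^j(1-1/q)$ vectors of $W$. Taking expectations and using (2) gives
$$\Pr[v|_W\ne0]\;q^j\Big(1-\frac1q\Big)\ge(q^j-1)\Big(1-\frac1q-\frac1{2q^L}\Big).$$
Hence $\Pr[v|_W\ne0]\ge(1-q^{-j})(1-q^{-L})$, which implies (3).

### 2.1 Property (a)

An *arrangement* consists of distinct points $x_0,\dots,x_m\in\mathbb F_q^k$, with $1\le m\le L$, and a partition of $\{0,\dots,m\}$ into nonempty consecutive intervals $J_0<\dots<J_d$. Writing $F_t$ for the affine span of the points indexed by $J_0\cup\dots\cup J_t$, we require that

* $\dim F_t=t$ for all $t$;
* $x_b\notin F_{t-1}$ whenever $t\ge1$ and $b\in J_t$.

Necessarily $1\le d\le m$.

A *link set* $\Gamma$ contains, for each $1\le t\le d$, at most one pair $(a,b)$ with $b\in J_t$ and $a<\min J_t$, and contains nothing else. For such a pair, $x_b-x_a$ is parallel to $F_t$ but not to $F_{t-1}$. The differences belonging to a link set are therefore linearly independent.

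Define
$$Y(v)=\sum_\Gamma\ \prod_{(a,b)\in\Gamma}\Big(q\,2^{-(b-a)}\,\mathbf 1[v(x_a)=v(x_b)]\Big),$$
where the empty link set contributes 1. For each $t$, at most $r$ eligible pairs have $b-a=r$. By (3),
$$\mathbb E\,Y(v)\le2\Big(1+\sum_{r\ge1}r2^{-r}\Big)^d=2\cdot3^d\le6^d.$$
By Markov's inequality, the bound
$$\prod_{i=1}^nY(v_i)<(q^k8^n)^d\tag{4}$$
fails with probability at most $q^{-dk}(3/4)^{dn}$.

The function $Y$ is unchanged by translating the arrangement, so we may take $x_0=0$. There are at most $2^{L+1}$ choices of $m$ and the intervals. Given these, there are at most $q^{dk}q^{L^2}$ choices of the points: choose a basis of their span, and then their coordinates. Thus (4) holds for all arrangements, except with probability at most
$$2^{L+1}q^{L^2}(3/4)^n.$$
Assume that it does.

For a finite set $T$ of integers, put
$$\Pi(T)=\prod_{a<b\text{ consecutive in }T}q\,2^{-(b-a)}.$$

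**Claim.** *Every set of $m+1\le L+1$ points of $\mathbb F_q^k$ has an ordering $x_0,\dots,x_m$ with the following property. If $T_1,\dots,T_n\subseteq\{0,\dots,m\}$ and each $v_i$ is constant on $\{x_a:a\in T_i\}$, then*
$$\prod_{i=1}^n\Pi(T_i)\le(q^k8^n)^m,$$
*with strict inequality if $m\ge1$.*

*Proof.* We use induction on $m$. The case $m=0$ is trivial.

For $m\ge1$, choose an affine basis $z_0,\dots,z_d$ from the set. Let $F_t$ be the affine span of $z_0,\dots,z_t$, and let $F_{-1}=\emptyset$. Divide the points into the nonempty blocks lying in $F_t\setminus F_{t-1}$. Order each block by induction, and concatenate the blocks. This gives an arrangement with intervals $J_0,\dots,J_d$.

Because $J_t$ is an interval, the consecutive pairs of $T_i$ lying inside $J_t$ are exactly the consecutive pairs of $T_i\cap J_t$. Every other consecutive pair ends at the first element of $T_i$ in some block. These other pairs form a link set, so
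$$\Pi(T_i)\le Y(v_i)\prod_{t=0}^d\Pi(T_i\cap J_t).$$
Multiply over $i$, and apply (4) and the induction hypothesis. The resulting exponent of $q^k8^n$ is $d+\sum_t(|J_t|-1)=m$. ∎

Now take $y\in\mathbb F_q^n$ and $m+1$ distinct messages, where $1\le m\le L$. Order them as in the claim, and let $T_i=\{a:v_i(x_a)=y_i\}$.

The gaps between consecutive elements of $T_i$ sum to at most $m$. Hence $\Pi(T_i)\ge q^{|T_i|-1}2^{-m}$, also when $T_i$ is empty. The claim gives
$$q^{\sum_i|T_i|-n}<(q^k16^n)^m\le q^{m(k+\varepsilon n)}.$$
The total distance of the $m+1$ encodings from $y$ is therefore
$$(m+1)n-\sum_i|T_i|>m(n-k-\varepsilon n).$$
For $m=1$ this shows that the encoding is injective. For general $m$ it is property (a).

### 2.2 Property (b)

Call $(x_0,\dots,x_d)$, with $1\le d\le L$, a *circuit* if its sum is zero and any $d$ of its members are linearly independent. There are at most $q^{dk}$ circuits for each $d$. Given one, put
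$$\rho(v)=\min\big(d,\ \#\{j:v(x_j)=0\}\big).$$
Summing (3) over the proper subsets of the circuit gives $\mathbb E\,q^{\rho(v)}\le2(2^{d+1}-1)\le6^d$. So, except with probability at most $L(3/4)^n$, every circuit satisfies $\prod_iq^{\rho(v_i)}<(q^k8^n)^d$, and hence
$$\sum_i\rho(v_i)<d(k+\varepsilon n).\tag{5}$$

Assume (5). Suppose that $A_1,\dots,A_{L+1}$ are saturated for a generic $(k+\lceil\varepsilon n\rceil)\times n$ matrix, but not for the sampled matrix. Take a nonzero solution of (1) whose support $T=\{j:x_j\ne0\}$ is minimal, and let $d=|T|-1$. Then $(x_j)_{j\in T}$ is a circuit. Indeed, a dependency $\sum\lambda_jx_j=0$ on a proper subset of $T$ would give the solution $(\lambda_jx_j)_j$, which has smaller support.

Consider the solutions supported on $T$ for the generic matrix. After imposing $\sum_jx_j=0$, there are $d(k+\lceil\varepsilon n\rceil)$ unknowns. Coordinate $i$ imposes at most
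$$\min\big(d,\ \#\{j\in T:i\in A_j\}\big)\le\rho(v_i)$$
further independent equations. By (5), a nonzero solution exists. This contradicts generic saturation.

Finally, $2^{L+1}q^{L^2}+L\le q^{2L^2}$. This proves Proposition 4. ∎

## 3. Proof of Theorem 1

We use the following standard facts [St, Chapter 5]. The curve $X$ has the same number $h$ of divisor classes in each degree. For $0<t<1/q$, its zeta function is
$$Z(t)=\sum_{E\ge0}t^{\deg E}=\frac{\prod_{j=1}^{2g}(1-\omega_jt)}{(1-t)(1-qt)},$$
where $|\omega_j|=\sqrt q$ and $\prod_j(1-\omega_j/q)=hq^{-g}$.

For an effective divisor $E$, let $z(E)=|S\cap\operatorname{supp}E|$. For $u\ge1$, the Euler product gives
$$\sum_{E\ge0}u^{z(E)}t^{\deg E}=Z(t)\big(1+(u-1)t\big)^{|S|}.$$

Since $|S|>q+1$, we have $g\ge1$. Put $\theta=1/(g+k)$ and $t=(1-\theta)/q$. Then
$$|1-\omega_jt|\le|1-\omega_j/q|\Big(1+\frac{\theta}{\sqrt q-1}\Big)\le|1-\omega_j/q|\Big(1+\frac\theta2\Big).$$
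Hence $Z(t)\le2e(g+k)hq^{-g}$. Also $t^{-m}\le eq^m$ for $m\le g+k-1$. As $2e^2<q$, for all such $m$ we obtain
$$\frac1h\sum_{E\ge0,\ \deg E=m}u^{z(E)}\le(g+k)\,q^{m-g+1}\,e^{(u-1)|S|/q}.\tag{6}$$

We discard two kinds of classes $[D]$ of degree $g-1+k$.

*Classes with $\ell(D)\neq k$.* By Riemann–Roch, $K_X-D$ is then equivalent to an effective divisor of degree $g-1-k$. By (6) with $u=1$, these classes form a fraction at most $(g+k)q^{-k}$.

*Classes with a function having too many zeros.* Put $\eta=q^{1-L}/2$. Discard every class containing an effective divisor $E$ with $z(E)\ge(1+\eta)|S|/q$. By (6) with $u=1+\eta$, these form a fraction at most
$$(g+k)q^k\left(\frac{e^\eta}{(1+\eta)^{1+\eta}}\right)^{|S|/q}\le(g+k)q^ke^{-\eta^2|S|/(3q)}\le(g+k)q^{-k}.$$
The last step uses $\eta^2|S|/(3q)\ge q^2n/12\ge qk$ and $e^q\ge q^2$.

The total discarded fraction is at most $2(g+k)q^{-k}\le2^{-k}$.

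For every remaining class, $\ell(D)=k$. A nonzero $f\in\mathcal L(D)$ has $z(\operatorname{div}f+D)<(1+\eta)|S|/q$ zeros in $S$. So evaluation on $S$ is injective, and evaluation at a uniform point of $S$ satisfies (2).

Apply Proposition 4. The $n$ independent points are distinct with probability at least $(1-q^{-3})^n$. Conditioning on this event raises the failure probability to at most $q^{2L^2}(4/5)^n$. ∎

## 4. Proof of Theorem 3

Put
$$s=\lceil\varepsilon n\rceil,\qquad a=\deg D+9s.$$
Then $g\le s$ and $s\ge7n/N$. For large $n$ we have $9s\le10\varepsilon n$, so it suffices to treat agreement $a$. We may assume that $\mathcal L(D)\ne0$ and $a\le n$. In particular, $0\le\deg D\le n$.

### 4.1 Large lists contain flat sublists

Call a family $\mathbf A=(A_1,\dots,A_N)$ of $a$-subsets of $[n]$ *flat* if its union can be partitioned into sets $C_j\subseteq A_j$ such that
$$|C_j|\le s\ \text{ for all }j,\qquad \sum_{j=1}^N\lambda_j\le a+s,\quad\text{where }\lambda_j=\max_{l\ne j}|A_l\cap C_j|.$$

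**Lemma 5.** *Every indexed family of $L_0$ $a$-subsets of $[n]$ has $N$ members, with distinct indices, that form a flat family.*

*Proof.* Put $\zeta=N^{-3}$. For a nonempty subfamily $\mathcal F$, let $\pi^{\mathcal F}\in[0,1]^n$ be the mean of its indicator vectors. Choose $\mathcal F$ maximizing
$$\|\pi^{\mathcal F}\|_2^2/n+\zeta^2\log|\mathcal F|,$$
and write $\pi=\pi^{\mathcal F}$. Comparison with the whole family gives $|\mathcal F|\ge L_02^{-N^6}=N^2$.

We claim that, for every $\psi\in[0,1]^n$,
$$\mathbb E_{A\in\mathcal F}\,|\langle\psi,\mathbf 1_A-\pi\rangle|\le\zeta n.\tag{7}$$
Otherwise, split $\mathcal F$ into two parts by the sign of this inner product. Choose a part $\mathcal F'$ with probability proportional to its size. By Cauchy–Schwarz,
$$\mathbb E\|\pi^{\mathcal F'}\|_2^2-\|\pi\|_2^2=\mathbb E\|\pi^{\mathcal F'}-\pi\|_2^2>\zeta^2n.$$
Since $\mathbb E\log|\mathcal F'|\ge\log|\mathcal F|-1$, this contradicts maximality.

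Sample $A_1,\dots,A_N$ independently from $\mathcal F$. Let $\nu_i$ count the sampled sets containing $i$, and let $\nu_i^{(l)}$ be the same count with $A_l$ omitted. Put
$$\kappa_{jl}=\sum_{i\in A_j\cap A_l}\frac1{\nu_i}.$$

For $l\ne j$, we have $\kappa_{jl}=\langle\psi,\mathbf 1_{A_l}\rangle$ with $\psi_i=\mathbf 1_{A_j}(i)/(1+\nu_i^{(l)})$. For $l=j$, the same holds with $\psi_i=1/(1+\nu_i^{(l)})$. In both cases $\psi$ is independent of $A_l$. Moreover $1+\nu_i^{(l)}\ge\max\big(\nu_i,(1+\nu_i)/2\big)$. So (7) gives
$$\kappa_{jl}\le\sum_{i\in A_j}\frac{\pi_i}{\nu_i}+\Delta_{jl}\quad(l\ne j),\qquad \kappa_{jj}\le\sum_i\frac{2\pi_i}{1+\nu_i}+\Delta_{jj},$$
where $\Delta_{jl}\ge0$ and $\mathbb E\Delta_{jl}\le\zeta n$.

Let $T=\sum_i2\pi_i/(1+\nu_i)+\sum_{j,l}\Delta_{jl}$. Since $\sum_i\pi_i=a$,
$$\max_j\kappa_{jj}\le T,\qquad\sum_j\max_{l\ne j}\kappa_{jl}\le a+T.$$
The variable $\nu_i$ is binomial with parameters $N$ and $\pi_i$, so $\mathbb E[\pi_i/(1+\nu_i)]\le1/(N+1)$. Hence $\mathbb ET\le3n/N$, and $T\le6n/N$ with probability at least $1/2$. The sampled indices are distinct with probability greater than $1/2$. Fix a sample with both properties.

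Divide each region of the Venn diagram as evenly as possible among the sets containing it, and let $C_j$ be the share of $A_j$. Then $|A_l\cap C_j|\le\kappa_{jl}+2^N$ for all $j,l$. For large $n$ we have $6n/N+N2^N\le s$, so the family is flat. ∎

### 4.2 Counting bad evaluation tuples

Work over $\Bbbk=\overline{\mathbb F}_q$. For a field $K\supseteq\Bbbk$, write $K(X)$ and $\mathcal L_K(D)$ for the function field and Riemann–Roch space of $X_K$. Let $U\subseteq X^n$ be the open set of tuples of distinct points outside $\operatorname{supp}D$.

A *pattern* is a sequence $\mathcal P=(\mathcal P_1,\dots,\mathcal P_n)$ of partitions of $[N]$. A *solution* of $\mathcal P$ at $\alpha\in U(K)$ is a tuple $f\in\mathcal L_K(D)^N$ such that
$$f_j(\alpha_i)=f_l(\alpha_i)\quad\text{whenever $j$ and $l$ lie in the same part of }\mathcal P_i.$$
It is *normalized* if $f_1=0$. Let $Z(\mathcal P)\subseteq U$ be the closed set of tuples admitting a nonzero normalized solution.

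A family $\mathbf A$ defines a pattern: its $i$-th partition groups together the $j$ with $i\in A_j$, and leaves all other indices as singletons. We write $Z(\mathbf A)$ for the corresponding set.

Call a pattern *$b$-simple* if, after deleting at most $3b$ of its entries, at most $N^{9b/s}$ distinct partitions remain. The main step is the following proposition, proved in §4.3.

**Proposition 6.** *Let $\mathbf A$ be flat, and let $Z$ be an irreducible component of $Z(\mathbf A)$ of codimension $b$. Then $b\ge s$, and $Z$ is an irreducible component of $Z(\mathcal P)$ for some $b$-simple pattern $\mathcal P$.*

We also need a multihomogeneous Bézout estimate. See [Fu, Chapter 2] for the intersection theory.

**Lemma 7.** *For every pattern $\mathcal P$, the components of $Z(\mathcal P)$ of codimension $b$ together contain at most $e^n(Nn)^b|S|^{n-b}$ points of $S^n$.*

*Proof.* Let $\mathbb P$ be the projective space of normalized tuples $f$, and let $\mathrm{pr}:X^n\times\mathbb P\to X^n$ be the projection. Let $H$ be the hyperplane class, and let $F_i$ be the numerical class of a fibre over the $i$-th copy of $X$. These classes are nef, and $F_i^2=0$.

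For an irreducible closed $V\subseteq X^n\times\mathbb P$ and $I\subseteq[n]$, put
$$d_I(V)=V\cdot H^{\dim V-|I|}\prod_{i\in I}F_i\ \ge0,\qquad \delta_V(\lambda)=\sum_Id_I(V)\lambda^{|I|},$$
with $d_I(V)=0$ when $|I|>\dim V$. The whole space has $\delta(\lambda)=\lambda^n$.

The equations of $\mathcal P$ are given by at most $Nn$ sections of line bundles, each of class $H+(\deg D)F_i$ for some $i$. If such a section does not vanish identically on $V$, then the components $V'$ of its zero set on $V$ satisfy
$$\sum_{V'}\delta_{V'}(\lambda)\le(1+n/\lambda)\,\delta_V(\lambda).$$
Imposing the equations one at a time, we find that the components $V$ of their common zero set satisfy
$$\sum_V\delta_V(Nn)\le(1+1/N)^{Nn}(Nn)^n\le e^n(Nn)^n.\tag{8}$$

Next we show, by induction on $\dim V$, that
$$|\mathrm{pr}(V)\cap S^n|\le\delta_V(|S|).$$
If $\mathrm{pr}(V)$ is a point, this holds because $d_\emptyset(V)\ge1$. Otherwise some coordinate $\alpha_i$ is nonconstant on $V$. For each $P\in S$, the components $V'$ of $V\cap\{\alpha_i=P\}$ satisfy $\sum_{V'}\delta_{V'}(|S|)\le\delta_V(|S|)/|S|$. Apply the induction hypothesis and sum over $P$.

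A component of $Z(\mathcal P)$ of codimension $b$ equals $\mathrm{pr}(V)\cap U$ for some $V$ in (8) with $\dim\mathrm{pr}(V)=n-b$. For this $V$ we have $d_I(V)=0$ whenever $|I|>n-b$. Since $|S|\ge Nn$,
$$\delta_V(|S|)\le\big(|S|/(Nn)\big)^{n-b}\,\delta_V(Nn).$$
Summing and using (8) proves the lemma. ∎

**Proof of Theorem 3, given Proposition 6.** Suppose that, for the sampled tuple $\alpha$, more than $L_0$ functions agree with some $y$ in at least $a$ positions. Choose $a$ positions of agreement for each. Lemma 5 gives $N$ distinct functions whose chosen sets form a flat family $\mathbf A$. Subtracting the first function from all of them shows that $\alpha\in Z(\mathbf A)$.

By Proposition 6, $\alpha$ lies on a component of codimension $b\ge s$ of $Z(\mathcal P)$, for some $b$-simple $\mathcal P$.

There are at most $N^N$ partitions of $[N]$. To specify a $b$-simple pattern, choose the deleted positions, their partitions, the set of remaining partitions, and the remaining entries. For large $n$, the number of choices is at most
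$$2^n\cdot N^{3Nb}\cdot2^{N^N}\cdot N^{9bn/s}\le4^nN^{5Nb}.$$
There are at least $(|S|/2)^n$ tuples of distinct points. By Lemma 7, the failure probability is at most
$$\sum_{b=s}^n(8e)^nN^{5Nb}(N/M)^b.$$
Since $n\le Nb/7$, we have $(32e)^n\le2^{Nb}$. Each term is therefore at most $4^{-n}(2^NN^{5N+1}/M)^b\le4^{-n}$, and the sum is at most $2^{-n}$. ∎

### 4.3 Proof of Proposition 6

Let $K$ be the function field of $Z$, and let $\alpha\in U(K)$ be its generic point. The equations defining a solution are linear, so $\mathbf A$ has a nonzero normalized solution $f\in\mathcal L_K(D)^N$ at $\alpha$.

Let $\mathcal P_i$ partition $[N]$ according to the values $f_1(\alpha_i),\dots,f_N(\alpha_i)$. Then $Z\subseteq Z(\mathcal P)\subseteq Z(\mathbf A)$, so $Z$ is a component of $Z(\mathcal P)$. It remains to show that $b\ge s$ and that $\mathcal P$ is $b$-simple.

**Coordinates.** We use standard facts about differentials and $p$-bases [Ma, §26].

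Choose a separating function $x\in\Bbbk(X)$ with a simple zero at each $\alpha_i$ that lies in $X(\Bbbk)$. Put $\xi_i=x(\alpha_i)$. Then $x-\xi_i$ is a local parameter at $\alpha_i$ for every $i$.

Every $\Bbbk$-derivation $\partial$ of $K$ extends to $K(X)$ by killing $\Bbbk(X)$. The extension preserves $\mathcal L_K(D)$ and all local rings of $X_K$. For $\phi\in\mathcal L_K(D)$, the chain rule reads
$$\partial\big(\phi(\alpha_i)\big)=(\partial\phi)(\alpha_i)+(\partial\xi_i)\,\frac{d\phi}{dx}(\alpha_i).\tag{9}$$

The differentials $d\xi_i$ span $\Omega_{K/\Bbbk}$, which has dimension $n-b$ because $\Bbbk$ is perfect. Choose $I\subseteq[n]$ such that $(d\xi_i)_{i\in I}$ is a basis, and let $(\partial_i)_{i\in I}$ be the dual derivations. Then $(\xi_i)_{i\in I}$ is both a transcendence basis of $K/\Bbbk$ and a $p$-basis of $K/K^p$. Put $B=[n]\setminus I$, so that $|B|=b$.

Fix $P'\in X(\Bbbk)$ different from every $\alpha_i$, and put $D'=7sP'$ and $D^+=D+D'$. By Riemann–Roch,
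$$\ell(D')\ge6s+1,\qquad\deg D^+=a-2s,\qquad\ell(D^+)>a-3s.$$

**Step 1. The normalized solutions of $\mathbf A$ at $\alpha$ with entries in $\mathcal L_K(D^+)$ form a space of dimension at most $4s+2b$.**

Choose distinct points $Q_1,\dots,Q_N\in X(\Bbbk)$. The tuple $(\alpha_i)_{i\in I}$ is a generic point of $X^I$. By Chevalley's extension theorem, $K$ has a $\Bbbk$-valued place, trivial on $\Bbbk$, under which $\alpha_i$ reduces to $Q_j$ for every $i\in I\cap C_j$.

Denote reduction by a bar. Since $X$ is projective, every $\alpha_i$ has a reduction $\bar\alpha_i\in X(\Bbbk)$. Put $B_j=\{i\in B:\bar\alpha_i=Q_j\}$. A condition of the form $\phi\in\mathcal L(D^+-\gamma_1-\dots-\gamma_r)$ is closed in $\mathcal L(D^+)\times X^r$, so it is preserved by reduction.

On the space of all solutions $\varphi\in\mathcal L_K(D^+)^N$, normalized or not, impose the following conditions:

1. $\varphi_l(\alpha_i)=0$ whenever $i\in B\cap A_l$.
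2. $\varphi_j\in\mathcal L_K\big(D^+-\lambda_jQ_j-\sum_{i\in B_j}\alpha_i\big)$ for every $j$.

The first imposes at most one linear condition for each $i\in B$, because the values in question are already equal. The second imposes at most $\sum_j\lambda_j+b$ conditions. By flatness, the total is at most $a+s+2b$.

Suppose that a nonzero solution satisfies these conditions. Scale it so that its coordinates in a $\Bbbk$-basis are integral and $\bar\varphi\ne0$. We show that, for every $l$,
$$\bar\varphi_l\in\mathcal L\Big(D^+-\sum_{i\in A_l\setminus C_l}\bar\alpha_i\Big).\tag{10}$$
We check the required vanishing at each point $Q\in X(\Bbbk)$, viewing functions as sections of $\mathcal O(D^+)$.

* Suppose $Q=Q_j$ with $j\ne l$. Let $r$ count the $i\in A_l$ with $\bar\alpha_i=Q_j$. Each such $i$ lies in $C_j$ or in $B_j$, so $r\le\lambda_j+|B_j|$. At each of them $\varphi_l(\alpha_i)=\varphi_j(\alpha_i)$: on $C_j$ because $\varphi$ is a solution, and on $B_j$ because both values are zero. Hence $\bar\varphi_l-\bar\varphi_j$ vanishes to order at least $r$ at $Q_j$. So does $\bar\varphi_j$, by condition 2, and therefore so does $\bar\varphi_l$.
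* For any other $Q$, every $i\in A_l\setminus C_l$ with $\bar\alpha_i=Q$ belongs to $B$. Condition 1 gives the required vanishing.

This proves (10). But $|A_l\setminus C_l|\ge a-s>\deg D^+$, so $\bar\varphi=0$, a contradiction.

The space of all solutions therefore has dimension at most $a+s+2b$. Normalizing removes the diagonal subspace, which has dimension $\ell(D^+)>a-3s$. This proves Step 1.

The products $hf$ with $h\in\mathcal L_K(D')$ are normalized solutions. Hence $6s+1\le4s+2b$, which gives $b\ge s$.

**Step 2. The vectors $\partial_if\in K(X)^N$, for $i\in I$, span a space of dimension $w\le2b/s$.**

Choose $I_0\subseteq I$ of size $w$ indexing a basis of this span. The vectors
$$\varphi=\sum_{r\in I_0}h_r\,\partial_rf,\qquad h_r\in\mathcal L_K(D'),$$
form a $K$-subspace of $\mathcal L_K(D^+)^N$ of dimension at least $w(6s+1)$, and they have $\varphi_1=0$. For $i\in A_j\cap A_l$, applying (9) to $f_j-f_l$ gives
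$$\varphi_j(\alpha_i)-\varphi_l(\alpha_i)=-\Big(\sum_{r\in I_0}h_r(\alpha_i)\,\partial_r\xi_i\Big)\frac{d(f_j-f_l)}{dx}(\alpha_i).$$
The factor in parentheses does not depend on $j$ or $l$, and it is zero unless $i\in B\cup I_0$. So at most $b+w$ linear conditions make $\varphi$ a solution. Step 1 gives
$$w(6s+1)-b-w\le4s+2b.$$
Since $s\le b$, we obtain $6sw\le7b$, as required.

**Step 3. Products of the differences $f_j-f_l$ span a small space.**

Put $E=K^p(X)$. The $\partial_i$ form a basis of the $E$-derivations of $K(X)$. Thus $df_1,\dots,df_N$ span a subspace of $\Omega_{K(X)/E}$ of dimension $w$. Choose $u=(u_1,\dots,u_w)$ among the $f_j$ whose differentials form a basis of it.

Since $K(X)^p\subseteq E$, linear dependence of differentials is equivalent to $p$-dependence over $E$. Hence $f_j=R_j(u)$ for some polynomials $R_j$ with coefficients in $E$.

Choose $P_0\in X(\Bbbk)\setminus\operatorname{supp}D$ at which all these coefficients are regular, and a local parameter $z\in\Bbbk(X)$ there. Put $t=\lfloor s/N\rfloor$, so that $t\ge3n/N^2$ for large $n$. Let $\tilde u\in K[z]^w$ consist of the Taylor polynomials of $u$ at $P_0$ of degree less than $t$. Let $K_0$ be the field generated over $K^p$ by their coefficients. Since $w\le N$,
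$$[K_0:K^p]\le p^{tw}\le p^s.\tag{11}$$
Every polynomial in $f_1,\dots,f_N$ over $\Bbbk$ has a finite expansion
$$\sum_{\mu\in\mathbb Z_{\ge0}^w}c_\mu\,(u-\tilde u)^\mu,\qquad c_\mu\in K_0(X)\text{ regular at }P_0.\tag{12}$$

A basis of $K/K_0$ gives $K_0(X)$-linear coordinate maps $\Lambda_\gamma:K(X)\to K_0(X)$. They act coefficientwise on Laurent series in $z$, so they do not decrease the order at $P_0$. They also map $\mathcal L_K(rD)$ into $\mathcal L_{K_0}(rD)$ for every $r$.

Let $\Phi_1,\dots,\Phi_m$ each be a product of at most $N^2$ differences $f_j-f_l$. Any $m\times m$ minor of the matrix $(\Lambda_\gamma\Phi_j)_{\gamma,j}$ lies in $\mathcal L_{K_0}(rD)$ for some $r\le mN^2$. Consequently:

> $(*)$ Outside $\operatorname{supp}D$, a nonzero such minor is regular and has at most $mN^2n$ zeros, counted with multiplicity.

Suppose that $\Phi_1,\dots,\Phi_m$ are linearly independent over $K_0(X)$. Then some minor is nonzero. Expand it multilinearly using (12). Only terms with distinct exponents $\mu_1,\dots,\mu_m$ survive, and such a term vanishes at $P_0$ to order at least $t\sum_j|\mu_j|$. By $(*)$, some distinct exponents satisfy
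$$t\sum_j|\mu_j|\le mN^2n.$$
At least half of them have $|\mu_j|\le2N^2n/t<N^4$. By Step 2,
$$m\le2N^{4w}\le N^{9b/s}.\tag{13}$$

**Step 4. The pattern $\mathcal P$ is $b$-simple.**

Call $i$ *moving* if $i\in I$ and $\xi_i\notin K_0$. The $\xi_i$ with $i\in I$ are $p$-independent. So by (11), all but at most $b+s$ indices are moving.

If $i$ is moving, then every nonzero $c\in K_0(X)$ has order divisible by $p$ at $\alpha_i$. To see this, choose a $K_0$-derivation $\partial$ of $K$ with $\partial\xi_i=1$. One exists because $K^p\subseteq K_0$ and $\xi_i\notin K_0$. Write $c=(x-\xi_i)^r\upsilon$, with $\upsilon$ a unit at $\alpha_i$. Then
$$0=\frac{\partial c}{c}=-\frac{r}{x-\xi_i}+\frac{\partial\upsilon}{\upsilon}.$$
The last term is regular at $\alpha_i$, so $p\mid r$.

Call a partition $\mathcal Q$ *frequent* if $\mathcal Q=\mathcal P_i$ for more than $s/N^N$ moving indices $i$. At most $b+2s\le3b$ indices are either not moving or carry an infrequent partition. It remains to bound the number of frequent partitions.

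Let $\Phi_{\mathcal Q}$ be the product of $f_j-f_l$ over the pairs $j<l$ lying in different parts of $\mathcal Q$. Then
$$\Phi_{\mathcal Q}(\alpha_i)\ne0\iff\mathcal P_i\text{ refines }\mathcal Q.$$
In particular, $\Phi_{\mathcal Q}\ne0$ for frequent $\mathcal Q$. By (13), it suffices to show that these functions are linearly independent over $K_0(X)$.

Suppose they are not, and take a minimal dependent collection $\mathcal S$. Cramer's rule gives a relation
$$\sum_{\mathcal Q\in\mathcal S}c_{\mathcal Q}\Phi_{\mathcal Q}=0$$
in which each $c_{\mathcal Q}$ is, up to sign, a minor as in $(*)$. By minimality, every $c_{\mathcal Q}$ is nonzero. Outside $\operatorname{supp}D$, each is therefore regular and has at most $N^{N+2}n$ zeros.

Choose $\mathcal Q\in\mathcal S$ that refines no other member of $\mathcal S$. At every moving $i$ with $\mathcal P_i=\mathcal Q$, all the other products in the relation vanish, while $\Phi_{\mathcal Q}$ does not. So $c_{\mathcal Q}(\alpha_i)=0$, and this zero has multiplicity at least $p$. The number of zeros of $c_{\mathcal Q}$ thus exceeds
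$$ps/N^N\ge pn/N^{N+1}\ge N^{N+2}n,$$
a contradiction.

Hence there are at most $N^{9b/s}$ frequent partitions, and $\mathcal P$ is $b$-simple. This proves Proposition 6 and completes the proof of Theorem 3. ∎

## References

* **[AGGLZ]** O. Alrabiah, Z. Guo, V. Guruswami, R. Li, Z. Zhang. Random Reed–Solomon codes achieve list-decoding capacity with linear-sized alphabets. *Advances in Combinatorics*, 2025.
* **[AGL]** O. Alrabiah, V. Guruswami, R. Li. AG codes have no list-decoding friends: Approaching the generalized Singleton bound requires exponential alphabets. arXiv:2308.13424.
* **[BCPZZ]** J. Brakensiek, Y. Chen, A. Putterman, Z. Zhang, K. Z. Zheng. Algorithmic list decoding of Reed–Solomon codes up to capacity. arXiv:2609.08005.
* **[BDGZ]** J. Brakensiek, M. Dhar, S. Gopi, Z. Zhang. AG codes achieve list-decoding capacity over constant-sized fields. arXiv:2310.12898.
* **[BP]** E. Bombieri, J. Pila. The number of integral points on arcs and ovals. *Duke Math. J.* 59, 1989.
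* **[CZ]** Y. Chen, Z. Zhang. Explicit folded Reed–Solomon and multiplicity codes achieve relaxed generalized Singleton bounds. arXiv:2408.15925.
* **[FK]** A. Frieze, R. Kannan. Quick approximation to matrices and applications. *Combinatorica* 19, 1999.
* **[Fu]** W. Fulton. *Intersection Theory*, 2nd ed. Springer, 1998.
* **[GG]** R. Goyal, V. Guruswami. Improved analysis of list-decodability of random linear codes: It's all about counting constraints. ECCC TR26-074, 2026.
* **[GM]** V. Guruswami, J. Mosheiff. Punctured low-bias codes behave like random linear codes. *FOCS*, 2022.
* **[GS]** A. Garcia, H. Stichtenoth. On the asymptotic behaviour of some towers of function fields over finite fields. *J. Number Theory* 61, 1996.
* **[HB]** D. R. Heath-Brown. The density of rational points on curves and surfaces. *Ann. of Math.* 155, 2002.
* **[Je]** F. G. Jeronimo. Algorithmic list decoding at capacity and optimal proximity gaps for Reed–Solomon codes. arXiv:2609.05870.
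* **[Lo]** S. Lovett. MDS matrices over small fields: A proof of the GM-MDS conjecture. *FOCS*, 2018.
* **[Ma]** H. Matsumura. *Commutative Ring Theory*. Cambridge University Press, 1986.
* **[RBG]** L. Rónyai, L. Babai, M. Ganapathy. On the number of zero-patterns of a sequence of polynomials. *J. Amer. Math. Soc.* 14, 2001.
* **[Si]** S. Silas. The list size of random linear and LDPC codes at capacity. arXiv:2609.06570.
* **[ST]** C. Shangguan, I. Tamo. Combinatorial list-decoding of Reed–Solomon codes beyond the Johnson radius. *STOC*, 2020.
* **[St]** H. Stichtenoth. *Algebraic Function Fields and Codes*, 2nd ed. Springer, 2009.
* **[Vl]** S. G. Vlăduţ. An exhaustion bound for algebraic-geometric "modular" codes. *Problems Inform. Transmission* 23, 1987.
* **[Xi]** C. Xing. Goppa geometric codes achieving the Gilbert–Varshamov bound. *IEEE Trans. Inform. Theory* 51, 2005.
* **[YH]** H. Yildiz, B. Hassibi. Optimum linear codes with support-constrained generator matrices over small fields. *IEEE Trans. Inform. Theory* 65, 2019.
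* **[YZ1]** C. Yuan, R. Zhu. List size bounds for random linear codes: List decoding and average radius list decoding. arXiv:2609.01070.
* **[YZ2]** C. Yuan, R. Zhu. Thresholds for local coordinate-wise linear properties of random one-point AG codes. arXiv:2610.12019.
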